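# Selective and Hybrid Confidence Intervals After Arbitrary Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** I construct confidence sets for a parameter chosen by an arbitrary measurable rule from a full sample of non-Gaussian data. No observations are withheld from the rule and no noise is added to it. The sets have correct asymptotic coverage conditional on the selected model, uniformly over distributions and over all rules. They have root-$n$ length, and they are asymptotically no longer than the truncated normal interval when selection is polyhedral or the naive interval when it is stable. The number of models may grow exponentially in a power of $n$. Beyond asymptotic linearity of the estimators, the main requirement is a consistent estimator of the data distribution, with no rate needed if the number of models is fixed. I also prove a converse. In a binomial model with a nuisance density bounded above and below, informative conditional inference after every rule is possible if and only if the nuisance density can be learned from $o(n)$ observations.

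**Keywords:** Selective Inference, Post-Selection Inference, Black-Box Selection, Uniform Asymptotics, Sample Amplification

## 1 Introduction

Confidence intervals (CIs) for a parameter chosen from the data come in two main kinds. Post-selection inference (PoSI) intervals cover all candidate parameters at once (Berk et al., 2013; Bachoc et al., 2020). They tolerate any selection rule, but they stay wide even when the choice was never in doubt. Selective intervals condition on the choice that was made (Fithian et al., 2014; Lee et al., 2016). They pay only for the selection that took place, but they can be very long. The hybrid intervals of Andrews et al. (2024) and McCloskey (2020) combine the two.

Outside Gaussian models, selective and hybrid intervals based on full-sample selection have been justified under restrictions on the rule. Tian and Taylor (2017), Tibshirani et al. (2018) and McCloskey (2020) take selection to be an affine constraint on approximately Gaussian statistics. Even the cross-validated LASSO enters McCloskey's framework only after randomization, following Markovic et al. (2017) and Tian and Taylor (2018). He also leaves open the case of a diverging number of parameters. Behind this work lies a basic question: which selection rules admit informative, uniformly valid conditional inference when the distribution is unknown?

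In this paper, I show that all of them do, provided the distribution can be estimated consistently. The method replaces a few observations at a time by simulated ones and reruns the rule. Proposition 1 bounds the resulting coverage error in finite samples, with a constant that depends on neither the rule nor the distribution. Propositions 2 and 3 bound the length. The results cover non-randomized cross-validation, nonconvex penalties, tree ensembles and any chain of such steps that can be rerun. Subject to a rate condition, the logarithm of the number of models may be almost as large as $\sqrt n$.

Proposition 4 shows that the need to learn the distribution is not an artifact of the method. It concerns inference on a binomial proportion when the rule may also inspect an irrelevant variable. For every class of densities for that variable that are bounded above and below, conditionally valid CIs that reduce to the naive CI under stable selection exist for all rules exactly when the class is learnable from $o(n)$ observations. For histograms with $d_n$ cells, the threshold is $d_n=o(n)$. This differs from the impossibility results of Leeb and Pötscher (2006), which concern estimating the distribution of an estimator.

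The closest methods also rerun the rule. Markovic et al. (2019) and Liu et al. (2022) learn the selection probability as a function of an approximately Gaussian summary statistic. The guarantee of Liu et al. assumes that this probability is Lipschitz and has been estimated consistently. Liu and Panigrahi (2025) simulate from a specified null model. Gunsilius et al. (2026) study reruns of coding agents that may inspect any feature of the data. Neufeld et al. (2026) review the field. I know of no earlier guarantee that is uniform over all measurable rules without splitting, randomized selection or a specified model, and of no earlier converse.

The proofs borrow several ideas. That simulated observations can be hidden among real ones is the sample amplification phenomenon of Axelrod et al. (2020, 2024). The calibration step adapts alpha-investing (Foster and Stine, 2008; see also Gibbs and Candès, 2021), with a random horizon as in online-to-batch conversion. It replaces the Markov chain test of Besag and Clifford (1989), which needs a time-reversed kernel that is unknown here (see also Barber and Ramdas, 2026). The converse uses a soft-covering argument in the style of Han and Verdú (1993).

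Section 2 explains the idea and Section 3 states the assumptions. Section 4 gives the construction and its properties, and Section 5 applies them to regression. Section 6 contains the converse and Section 7 concludes. Proofs are in the appendix.

## 2 Basic Ideas Behind the Edit-and-Rerun Approach

This section is informal. With Gaussian data, one slides the sample along a line that changes the estimator by $h$ standard errors and leaves the nuisance statistics fixed. One records the set $\mathcal T$ of values $h$ at which the same model is chosen, and refers the estimator to a normal law truncated accordingly. With an unknown distribution there is no such line. A general rule may respond to any feature of the sample, including traces left by the perturbation.

The first idea is to move the estimator by editing the sample. Delete about $\sqrt n$ observations, favoring those with low values of the influence function, and refill their places from an estimate $Q$ of the true law $P$. The estimator rises by a chosen amount. Contaminating a fraction $n^{-1/2}$ of the sample changes its law by a chi-square divergence of order
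$$n\cdot(n^{-1/2})^2\,\chi^2(Q\|P)=\chi^2(Q\|P).$$
So if $Q$ is consistent, no rule can tell the edited sample from a real sample drawn from a slightly tilted $P$.

This does not yet give a valid test. Editing removes real observations and inserts simulated ones, so it cannot be run backwards, and the original and edited samples are not exchangeable. The set $\mathcal T$ may drift as editing continues, and the real sample always sits at one end of the sequence.

The second idea removes the need for exchangeability. Process the samples from the last to the first. Each sample that selects the same model deposits a fraction $\alpha$ of its likelihood weight into an account. A sample with a small $p$-value is rejected if the account can pay its whole weight. At most a fraction $\alpha$ of the total weight is then rejected, whatever the rule does. After weighting, every sample in the sequence resembles a real sample followed by its own edits. If the length of the sequence is random, the bound therefore passes to the real sample.

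## 3 General Model Selection Framework

Let $W=(W_1,\dots,W_n)$ have independent coordinates with unknown laws $P_1,\dots,P_n$, and write $P_if=\int f\,dP_i$. A selection rule is any measurable map $\widehat M$ from samples to a set $\mathcal M$ of $k$ models. Model $M$ has a scalar target $\theta_M$, an estimator $\widehat\theta_M$ and a standard error $\widehat\sigma_M$.

Probabilities in this section and the next are conditional on auxiliary information. This may include a fixed design, the rule's random seed and a small pilot subsample, which is not counted among $W_1,\dots,W_n$. "Known" means computable from this information. The rule and the estimators may use the pilot freely. It is simply never edited.

Fix an integer $m\ge3$, which governs the accuracy of the method. Set $\varepsilon=m^{-9}$ and let $B\ge1$ be known. The first assumption is asymptotic linearity.

**Assumption 1.** *There are known functions $\psi_{M,i}$ with $|\psi_{M,i}|\le B$ such that*
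$$Z_M(W)=n^{-1/2}\sum_{i=1}^n\{\psi_{M,i}(W_i)-P_i\psi_{M,i}\}$$
*satisfies $|\mathrm{Var}\,Z_M(W)-1|\le\varepsilon$ for every $M$, and*
$$\mathbb P\Big(\big|(\widehat\theta_{\widehat M}-\theta_{\widehat M})/\widehat\sigma_{\widehat M}-Z_{\widehat M}(W)\big|>\varepsilon\Big)\le 1/m .$$

Typically $\psi_{M,i}$ is a truncated pilot estimate of the standardized influence function. No model needs to be correctly specified. If the remainder is small for all $M$ simultaneously, the assumption holds for every rule.

**Assumption 2.** *There are known laws $Q_i$ with densities $g_i=dQ_i/dP_i\le B$.*

The accuracy of these laws is measured by $\chi^2=n^{-1}\sum_iP_i(g_i-1)^2$.

**Assumption 3.** *With $\lambda=\log(km)$, we have $B^2\chi^2\lambda\le\varepsilon^2$ and $B^3\lambda\le\varepsilon^2\sqrt n$.*

For asymptotic use, suppose that the two errors in Assumption 1 vanish and that
$$B^2\chi^2\log(2k)\to0,\qquad B^3\log(2k)/\sqrt n\to0, \tag{1}$$
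all in probability and uniformly over a class of distributions. Then for each fixed $m$, the assumptions hold given the pilot with probability tending to one. The same is therefore true for some sequence $m_n\to\infty$. For bounded $B$ and $k$, condition (1) asks only that $\chi\to0$.

## 4 The Confidence Sets and Their Uniform Validity

Put $D=m^2$, $G=m^3$ and $L=m^8$. Independently of the data and of each other, draw $I$ uniformly from $\{0,\dots,G-1\}$, $\ell$ uniformly from $\{0,\dots,L-1\}$ and $U$ uniformly from $[0,1)$. Define
$$h_j=\frac{((I+j)\bmod G)-I}{D},\qquad s_j=h_j-h_{j-1},\qquad \langle x\rangle=\frac{\lfloor Dx+U\rfloor}{D}.$$
The offsets $h_j$ start at zero and sweep repeatedly across a grid of width about $m$. The map $\langle\cdot\rangle$ is randomized rounding.

**Editing.** Let $M$ be the selected model and $W^0=W$. For $j=1,\dots,\ell$, form $W^j$ from $W^{j-1}$ by replacing each coordinate $i$, independently with probability
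$$\{|s_j|B-s_j\psi_{M,i}(W_i^{j-1})\}/\sqrt n,$$
by a fresh draw from $Q_i$. Rerun the rule and record $b_j=\mathbf 1\{\widehat M(W^j)=M\}$. Set $b_j=0$ for $j>\ell$.

**Testing.** Let $\varphi$ be the standard normal density. For a value $z$ of the $t$-statistic, define
$$w_j=b_j\varphi(z+h_j),\qquad S_j=\sum_{i\ge j}w_i,\qquad N_j=2\min\Big\{\sum_{i\ge j:\,h_i\ge h_j}w_i,\ \sum_{i\ge j:\,h_i\le h_j}w_i\Big\}.$$
Thus $N_j/S_j$ is a two-sided Monte Carlo $p$-value for sample $j$. For $j=\ell,\ell-1,\dots,0$, set $R_j=1$ if either
$$\sum_{i>j}w_iR_i+w_j+N_j/m\le\alpha S_{j+DG} \tag{2}$$
or
$$w_j\le\frac{\alpha}{8D}\sum_{d=1}^D\big(w_{j+d}+w_{j+d(G-1)}\big), \tag{3}$$
and set $R_j=0$ otherwise. Condition (2) is the account of Section 2, with a reserve that favors small $p$-values. Condition (3) rejects samples that are much less likely than their neighbors on the grid. The selective confidence set is
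$$CS^{\alpha}=\big\{\theta:\ R_0=0\text{ when }z=\langle(\widehat\theta_M-\theta)/\widehat\sigma_M\rangle\big\}.$$
One sequence of reruns serves all values of $\theta$.

Coverage rests on the following deterministic fact.

**Lemma 1.** *For every $z$, $I$, $\ell$ and binary sequence $(b_j)$,*
$$\Big(\alpha-\frac2m\Big)S_0-2D\sum_{j<G}\varphi(z+h_j)\ \le\ \sum_jw_jR_j\ \le\ \alpha S_0 .$$

From now on $C$ denotes an absolute constant that may change from line to line. Write
$$\pi_M=\mathbb P(\widehat M=M),\qquad e_M=\mathbb P(\widehat M=M,\ \theta_M\notin CS^\alpha).$$
The next proposition is the main positive result.

**Proposition 1.** *Under Assumptions 1–3, for every selection rule and every $M$ with $\pi_M>0$,*
$$\Big|\mathbb P\big(\theta_M\in CS^\alpha\mid\widehat M=M\big)-(1-\alpha)\Big|\ \mathbb P(\widehat M=M)\le C/m .$$
*Moreover $\sum_M(e_M-\alpha\pi_M)_+\le C/m$. In particular,*
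$$\mathbb P(\theta_{\widehat M}\in CS^\alpha)\ge1-\alpha-C/m.$$

The first statement uses the same notion of uniform conditional coverage as McCloskey (2020, Proposition 1). The second bounds undercoverage summed over all models, with no factor of $k$. It remains informative when every model is selected with exponentially small probability.

To obtain a hybrid interval, take $\gamma\in(0,\alpha)$ and intersect the convex hull of $CS^{\alpha-\gamma}$ with a PoSI interval of level $1-\gamma$. The result is never longer than that PoSI interval. By a union bound, its unconditional coverage is at least $1-\alpha-C/m$.

Next, the sets have root-$n$ length for every rule, even without the PoSI cap, conditional on any model with non-vanishing selection probability.

**Proposition 2.** *Under Assumptions 1–3, for every rule, every $M$ and every $t\ge3$,*
$$\mathbb P\big(\widehat M=M,\ CS^\alpha\not\subset[\widehat\theta_M\pm t\widehat\sigma_M]\big)\le C\Big(\frac{\log(t/\alpha)}{t}+\frac1m\Big).$$

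Finally, nothing is lost asymptotically in the cases covered by existing theory. For a subset $\mathcal T$ of the grid that contains zero, let
$$p_{\mathcal T}(z)=\frac{2\min\big\{\sum_{h\in\mathcal T,\,h\ge0}\varphi(z+h),\ \sum_{h\in\mathcal T,\,h\le0}\varphi(z+h)\big\}}{\sum_{h\in\mathcal T}\varphi(z+h)} .$$
This is the equal-tailed truncated normal $p$-value, with Riemann sums in place of integrals.

**Proposition 3.**

*(a) Suppose that $\ell\ge m^7$, an event of probability $1-1/m$, and that $b_j=\mathbf 1\{h_j\in\mathcal T\}$ for all $j\le\ell$. Then $R_0=1$ for every $z$ with $p_{\mathcal T}(z)\le\alpha-3/m$.*

*(b) Fix $m$, and consider a sequence of problems satisfying Assumptions 1–3 with $B\chi\to0$ and $B^3/\sqrt n\to0$. Run the edits for a given model $M$. If $\pi_M\to1$, then with probability tending to one, $b_j=1$ for all $j\le\ell$.*

*(c) In the setting of (b), suppose instead that $\{\widehat M=M\}=\{Y(W)\le0\}$, where $Y$ has fixed dimension and*
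$$Y(W)=\mu_n+n^{-1/2}\textstyle\sum_i\xi_i(W_i)+o_p(1).$$
*Here $\mu_n$ is arbitrary, the $\xi_i$ are centered with $n^{-1}\sum_iP_i\|\xi_i\|^2=O(1)$, and the normalized sum has a Gaussian limit with positive coordinate variances. Let $c_n=n^{-1}\sum_iP_i(\xi_i\psi_{M,i})$. Then with probability tending to one,*
$$b_j=\mathbf 1\{Y(W)+h_jc_n\le0\}\quad\text{for all }j\le\ell.$$

In case (c), $\mathcal T$ is the truncation interval of Lee et al. (2016) and McCloskey (2020), restricted to the grid. The method finds it without being told the constraints.

In case (b), $\mathcal T$ is the whole grid. Let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile. For any $\gamma>0$ and all large $m$, it follows that
$$\limsup_{n\to\infty}\mathbb P\big(CS^\alpha\not\subset[\widehat\theta_M\pm(z_{\alpha/2}+\gamma)\widehat\sigma_M]\big)\le\gamma. \tag{4}$$

## 5 Application to Inference After Selection in Regression

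**Misspecified regression.** Let $(y_i,x_i)$ be i.i.d. and of fixed dimension. Let $\theta_M$ be a coefficient in the population projection of $y$ on the regressors in $M$, estimated by least squares with a sandwich standard error. Consider a class of laws such that:

- the densities share some modulus of continuity;
- moments of some order above four are bounded;
- the eigenvalues of $\mathbb E xx'$ and the asymptotic variances are bounded away from zero.

Take a pilot of size $\lfloor\sqrt n\rfloor$. A histogram $\widehat f$ with slowly shrinking cells satisfies $\sup|\widehat f-f|\le\eta_n^2$ with probability tending to one, uniformly over the class, for some $\eta_n\to0$. Let $Q$ have density proportional to $\widehat f\,\mathbf 1\{\widehat f\ge\eta_n\}$. On $\{\widehat f\ge\eta_n\}$ we have $|f/\widehat f-1|\le\eta_n$. The complement has probability at most $P(f<2\eta_n)$, which vanishes uniformly by the moment bound. Hence $g\le2$ and $\chi\to0$.

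Let $\psi_M$ be the pilot estimate of the standardized least squares influence function, truncated at $\pm B$. Let $B\to\infty$ slowly enough for (1) to hold. Then $\psi_M$ is consistent in $L^2(P)$, and the usual least squares expansion gives Assumption 1.

Proposition 1 therefore yields asymptotically exact conditional coverage, uniformly over this class and over all rules. The non-randomized cross-validated LASSO is one such rule. As in McCloskey (2020), the scaled coefficients $\sqrt n\,\theta_M$ need not be bounded.

**Many regressors.** Let the design be fixed, with $p$ possibly much larger than $n$. Let the outcomes be independent Bernoulli variables with means $\mu_i\in[c,1-c]$. After rescaling, a projection coefficient is $\theta_M=a_M'\mu$ with $\|a_M\|_2=1$, and $\widehat\theta_M=a_M'y$. Suppose $\|a_M\|_\infty\le b/\sqrt n$ for all $M$, where $b\ge1$. Suppose also that a pilot of size $n_0$ gives estimates $\widehat\mu_i\in[c,1-c]$ with mean squared error $O_p(r_n^2)$ over the other $n$ observations. Take
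$$Q_i=\mathrm{Bernoulli}(\widehat\mu_i),\qquad \widehat\sigma_M^2=\sum_{i\le n}a_{M,i}^2\widehat\mu_i(1-\widehat\mu_i),\qquad\psi_{M,i}(y)=\sqrt n\,a_{M,i}\,y/\widehat\sigma_M .$$
If $b^2n_0/n\to0$, then $B=O(b)$, $\chi=O_p(r_n)$ and $\max_M|\mathrm{Var}Z_M-1|=O_p(br_n)$. The remainder in Assumption 1 is the pilot's contribution. By Hoeffding's inequality it is $O_p(b\{n_0\log(2k)/n\}^{1/2})$ uniformly in $M$. The assumptions therefore hold if
$$b^2\log(2k)\,(r_n^2+n_0/n)\to0\qquad\text{and}\qquad b^3\log(2k)/\sqrt n\to0 .$$

For example, let the candidates be all models with at most $s$ regressors, and suppose the pilot attains the sparse rate $r_n^2=s\log p/n_0$. With $n_0\approx\sqrt{ns\log p}$, the condition $b^6(s\log p)^3=o(n)$ suffices. In this setting, hybrid intervals with a diverging number of parameters are uniformly valid for every rule.

## 6 Necessity of a Learnable Distribution

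Fix $c>1$. Let $\mathcal Q_n$ be any class of densities with respect to a probability measure $\nu_n$, all taking values in $[1/c,c]$. Each of $n$ i.i.d. observations consists of $A\sim\mathrm{Bernoulli}(\theta)$ and, when $A=1$, a variable $V$ with density $q\in\mathcal Q_n$. The target is $\theta$. Let $\widehat\theta$ be the sample proportion and $\widehat\sigma^2=\widehat\theta(1-\widehat\theta)/n$. A selection rule is an event $E_n$ on which $\theta$ is reported.

The variable $V$ carries no further information about $\theta$ and matters only because the rule can see it. Define the minimax risk of estimating its density from $t$ draws,
$$\rho_n(t)=\inf_{\widehat q}\sup_{q\in\mathcal Q_n}\mathbb E\|\widehat q-q\|^2_{L^2(\nu_n)} .$$

**Proposition 4.** *For any $\alpha\in(0,1)$, the following are equivalent.*

*(a) $\rho_n(\lfloor\eta n\rfloor)\to0$ for every $\eta>0$.*

*(b) For every compact $\Theta\subset(0,1)$, every sequence of events $E_n$ and every $\gamma>0$, there are possibly randomized confidence sets $CS_n$ with the following properties. Along every sequence $(\theta_n,q_n)\in\Theta\times\mathcal Q_n$,*
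$$\limsup_n\{\mathbb P(E_n,\ \theta_n\notin CS_n)-\alpha\mathbb P(E_n)\}\le\gamma. \tag{5}$$
*Along every such sequence with $\mathbb P(E_n)\to1$,*
$$\limsup_n\mathbb P\big(CS_n\not\subset[\widehat\theta\pm(z_{\alpha/2}+\gamma)\widehat\sigma]\big)\le\gamma. \tag{6}$$

Property (5) is conditional validity. Property (6) says that a selection which was never in doubt costs nothing, and this is the advantage of selective intervals over PoSI. The necessity of (a) applies to every method, including those with a full description of the rule and unlimited computing time.

For all histograms on $d_n\ge2$ equal cells with values in $[1/c,c]$, the standard rate is $\rho_n(t)\asymp\min\{1,d_n/t\}$. Thus (b) holds exactly when $d_n=o(n)$. For densities on $[0,1]$ with values in $[1/c,c]$, it holds under any common modulus of continuity, and it fails for the class of all such densities.

## 7 Conclusions and Extensions

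Uniformly valid selective and hybrid inference does not require affine constraints, Gaussian selection statistics or randomized selection. It is enough that the distribution can be learned, and Proposition 4 shows that some such condition is needed.

These are results about what is possible. I have not optimized the powers of $m$, and the method as stated needs too many reruns for routine use. The best trade-off between reruns and coverage error is open. Proposition 4 also concerns conditional coverage only. It does not settle how much the weaker unconditional guarantee permits in classes that cannot be learned.

## References

Andrews, I., Kitagawa, T. and McCloskey, A. (2024). Inference on winners. *Quarterly Journal of Economics* 139.

Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G. (2024). On the statistical complexity of sample amplification. arXiv:2201.04315.

Axelrod, B., Garg, S., Sharan, V. and Valiant, G. (2020). Sample amplification: Increasing dataset size even when learning is impossible. arXiv:1904.12053.

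Bachoc, F., Preinerstorfer, D. and Steinberger, L. (2020). Uniformly valid confidence intervals post-model-selection. *Annals of Statistics* 48.

Barber, R. F. and Ramdas, A. (2026). Monte Carlo testing: Non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010.

Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid post-selection inference. *Annals of Statistics* 41.

Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika* 76.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Foster, D. and Stine, R. (2008). α-investing: A procedure for sequential control of expected false discoveries. *Journal of the Royal Statistical Society B* 70.

Gibbs, I. and Candès, E. (2021). Adaptive conformal inference under distribution shift. *NeurIPS*.

Gunsilius, F., Van Dijcke, D. and Wüthrich, K. (2026). Inference after coding agents. arXiv:2611.23174.

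Han, T. S. and Verdú, S. (1993). Approximation theory of output statistics. *IEEE Transactions on Information Theory* 39.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Lee, J., Sun, D., Sun, Y. and Taylor, J. (2016). Exact post-selection inference, with application to the lasso. *Annals of Statistics* 44.

Leeb, H. and Pötscher, B. (2006). Can one estimate the conditional distribution of post-model-selection estimators? *Annals of Statistics* 34.

Liu, S., Markovic-Voronov, J. and Taylor, J. (2022). Black-box selective inference via bootstrapping. arXiv:2203.14504.

Liu, S. and Panigrahi, S. (2025). Flexible selective inference with flow-based transport maps. Preprint.

Markovic, J., Taylor, J. and Taylor, J. (2019). Inference after black box selection. arXiv:1901.09973.

Markovic, J., Xia, L. and Taylor, J. (2017). Unifying approach to selective inference with applications to cross-validation. arXiv:1703.06559.

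McCloskey, A. (2020). Hybrid confidence intervals for informative uniform asymptotic inference after model selection. arXiv:2011.12873.

Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: A review. arXiv:2604.09779.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8.

Tian, X. and Taylor, J. (2017). Asymptotics of selective inference. *Scandinavian Journal of Statistics* 44.

Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Annals of Statistics* 46.

Tibshirani, R. J., Rinaldo, A., Tibshirani, R. and Wasserman, L. (2018). Uniform asymptotic inference and the bootstrap after model selection. *Annals of Statistics* 46.

## Appendix: Proofs

**Proof of Lemma 1.** For the upper bound, let $j$ be the smallest index at which (2) holds, or $\ell+1$ if there is none. Then $\sum_{i\ge j}w_iR_i\le\alpha S_{j+DG}$. Any rejection at $i<j$ comes from (3). The right sides of (3) for $i<j$ involve only indices below $j+DG$, and each index appears at most $2D$ times. Hence $\sum_{i<j}w_iR_i\le(\alpha/4)(S_0-S_{j+DG})$. Adding the two bounds proves the claim.

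For the lower bound, let $j\le\ell$ be the smallest index with $R_j=0$. If there is none, the sum equals $S_0$. Otherwise (2) fails at $j$, so
$$\sum_iw_iR_i\ge(S_0-S_j)+\alpha S_{j+DG}-w_j-N_j/m .$$
Now $N_j\le2S_0$. Both $w_j$ and $S_j-S_{j+DG}$ are at most $D\sum_{i<G}\varphi(z+h_i)$, because the offsets have period $G$. ∎

For the next two lemmas, fix $M$ and drop it from the notation. Run its edits for $L-1$ steps, whether or not $M$ was selected. Write $\bar\psi_i=\psi_i-P_i\psi_i$. The total length $\sum_{j<L}|s_j|$ is at most $2m^6$. Put
$$\tau=2m^6B/\sqrt n,\qquad\delta=m^{-3}.$$
Assumption 3 gives
$$B^2\tau\le C\delta^2/\lambda,\qquad \sqrt n\,B\tau^2\le C\delta^2/\lambda,\qquad n\tau^2\chi^2\le C\delta^2/\lambda. \tag{7}$$
Let $\mathbb P^t$ denote the law of the edited sequence, given $I$, when the law of $W$ is reweighted in proportion to $e^{-tZ(W)}$. Under $\mathbb P^t$ the $n$ coordinate paths are independent.

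**Lemma 2.** *Let $j<L$ and $t\in\{0,h_j\}$. Under $\mathbb P^t$, the density of $W_i^j$ with respect to $P_i$ is*
$$1+(h_j-t)\bar\psi_i/\sqrt n+u_i,$$
*where $P_iu_i=0$, $|u_i|\le CB\tau$ and*
$$\sum_iP_iu_i^2\le C(n\tau^2\chi^2+nB^2\tau^4)\le C\delta^2/\lambda.$$

**Proof.** Drop the index $i$. The initial density is $f_0=1-t\bar\psi/\sqrt n+O(\tau^2)$. With $a_l=(|s_l|B-s_l\psi)/\sqrt n\ge0$, the density evolves as
$$f_l-f_{l-1}=-f_{l-1}a_l+g\,P(f_{l-1}a_l).$$
Since $\sum_l\sup a_l\le2\tau$, we have $P|f_l-1|\le C\tau$ and $(1-2\tau)f_0\le f_l\le f_0+2B\tau$. Replacing $f_{l-1}$ by one on the right side of the recursion therefore causes an error of at most $CB\tau\sup a_l$. Also,
$$-a_l+gPa_l=s_l\bar\psi/\sqrt n+(g-1)Pa_l.$$
Summing over $l\le j$ gives the stated form with $u=(g-1)\sum_{l\le j}Pa_l+O(B\tau^2)$. The bounds follow from this expression and (7). ∎

The next lemma turns an average along the sequence into a probability for the real sample. Let
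$$z_0=\langle Z(W)\rangle,\qquad \omega_j=\varphi(z_0+h_j)/\varphi(z_0),\qquad I_j=(I+j)\bmod G.$$
In this lemma and the proofs of Propositions 1 and 2, I take $m$ larger than an absolute constant. For smaller $m$ those propositions hold by enlarging $C$.

**Lemma 3.** *Let $F(z,I,b_0,\dots,b_l)\in[0,b_0]$ be measurable and defined for binary strings of every length. Put $F_j=F(z_0+h_j,I_j,b_j,\dots,b_{L-1})$. Then $\mathbb E[\omega_j\mid I]\le C$ and*
$$\Big|\mathbb EF(z_0,I,b_0,\dots,b_\ell)-\frac1L\sum_{j<L}\mathbb E[\omega_jF_j]\Big|\le\frac Cm\Big(\pi_M+\frac1k\Big).$$

**Proof.** Condition on $I$, fix $j$ and write $h=h_j$.

*Step 1: the weight is a tilt.* Since $|h|\le m$ and $|z_0-Z(W)|\le1/D$,
$$\omega_j=\exp\{-hZ(W)-h^2/2+O(1/m)\}.$$
Moreover,
$$\log\mathbb Ee^{-hZ(W)}=\tfrac12h^2\,\mathrm{Var}Z+O(|h|^3B/\sqrt n)=\tfrac12h^2+O(1/m).$$
Thus $\mathbb E[\omega_jX\mid I]=e^{O(1/m)}\mathbb E^hX$ for every $X\ge0$. Taking $X=1$ proves the first claim.

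*Step 2: after tilting, $W^j$ looks real.* By Lemma 2 with $t=h$, the log likelihood ratio of the $\mathbb P^h$-law of $W^j$ to the true law of $W$ is $\sum_i\log(1+u_i)$. Under either law, its terms are independent and bounded by $C\delta/\lambda$, and its mean and variance are $O(\delta^2/\lambda)$. By Bernstein's inequality, its absolute value exceeds $C\delta$ with probability at most $2e^{-\lambda}=2/(km)$ under either law. So for measurable $0\le H\le1$,
$$\mathbb E^hH(W^j)=e^{O(\delta)}\,\mathbb EH(W)+O(1/(km)). \tag{8}$$

*Step 3: the statistic moves by $h$.* Lemma 2 and the Cauchy–Schwarz inequality give $\mathbb E^hZ(W^j)=O(\delta)$. The expansion of $f_0$ gives
$$\mathbb E^hZ(W)=-h\,\mathrm{Var}Z+O(\sqrt nB\tau^2)=-h+O(\delta).$$
The difference $Z(W^j)-Z(W)$ is a sum of independent terms. Each is bounded by $2B/\sqrt n\le C\delta/\lambda$ and is nonzero with probability at most $2\tau$. The variance of the sum is therefore at most $8B^2\tau\le C\delta^2/\lambda$. By Bernstein's inequality,
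$$\mathbb P^h\big(|Z(W^j)-Z(W)-h|>C\delta\big)\le2/(km).$$
Because $Dh$ is an integer, $z_0+h=\langle Z(W)+h\rangle$. The variable $U$ is independent of the sequence, and it rounds two numbers at distance $x$ differently with probability at most $Dx$. Since $D\delta=1/m$ and $F_j\le b_j$,
$$\mathbb E^hF_j=\mathbb E^hF(\langle Z(W^j)\rangle,I_j,b_j,\dots,b_{L-1})+O\Big(\frac{\mathbb P^h(b_j=1)}m+\frac1{km}\Big).$$

*Step 4: restart at time $j$.* Given $W^j=w$, the remaining edits have the law of a sequence started from $w$ with $I_j$ in place of $I$. The expectation on the right is therefore $\mathbb E^hH(W^j)$, where $H(w)$ is the expectation of $F$ for that restarted sequence with horizon $L-1-j$. We have $H(w)\le\mathbf 1\{\widehat M(w)=M\}$. Applying (8) to $H$ and to this indicator, and then Step 1, gives
$$\mathbb E[\omega_jF_j\mid I]=\mathbb EH(W)+O\big((\pi_M+1/k)/m\big).$$
When $I$ and $j$ are independent and uniform, $(I_j,L-1-j)$ has the law of $(I,\ell)$. Averaging completes the proof. ∎

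**Proof of Proposition 1.** Let $e_M'=\mathbb E[b_0R_0]$, with the test evaluated at $z_0$. Conditions (2) and (3) at index $j$ involve only indices $i\ge j$. Hence $R_j$ is the value of $R_0$ for the inputs $(z_0+h_j,I_j,b_j,b_{j+1},\dots)$.

Apply Lemma 3 with $F=b_0R_0$ and with $F=b_0$. Up to errors of order $(\pi_M+1/k)/m$,
$$e_M'=\mathbb E\,\frac{\sum_jw_jR_j}{L\varphi(z_0)},\qquad\pi_M=\mathbb E\,\frac{S_0}{L\varphi(z_0)},$$
where the right sides use the horizon $L-1$. Lemma 1, the bound $\mathbb E\omega_j\le C$ and the identity $DG/L=m^{-3}$ now give
$$-\frac Cm\Big(\pi_M+\frac1k\Big)-\frac C{m^3}\ \le\ e_M'-\alpha\pi_M\ \le\ \frac Cm\Big(\pi_M+\frac1k\Big).$$
By Assumption 1, the rounded $t$-statistic of the selected model at its true target differs from $\langle Z_{\widehat M}(W)\rangle$ with probability at most $1/m+D\varepsilon$. Hence $\sum_M|e_M-e_M'|\le2/m$. The first claim follows from the display. The others follow by summing its upper bound over $M$. ∎

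**Proof of Proposition 2.** Let $c=8\log(t/\alpha)/t$. We may assume $c\le1$. For a step $r\in\{1,G-1\}$, call an index $j$ *$r$-isolated* if $b_j=1$ and $\sum_{d=1}^Db_{j+dr}<cD$.

Split each residue class modulo $r$ in $\{0,\dots,L-1\}$ into blocks of at most $D$ consecutive terms, using at most $2L/D$ blocks in all. Each block contains at most $cD+1$ indices that are $r$-isolated, because the first such index counts all the others in its sum.

The offsets in a block form at most two runs, each spanning at most one unit. On an interval of length at most one, $\varphi$ is at most $e^{1/8}$ times its larger endpoint value. So the largest $\omega_j$ in a block has expectation at most $C$. Lemma 3 then gives
$$\mathbb P(\text{index }0\text{ is }r\text{-isolated})\le C(c+1/m).$$

Suppose now that $b_0=1$, that index $0$ is isolated for neither step, and that $D\le I<G-D$. The last condition fails with probability $2/m$. When it holds, $h_d=d/D$ and $h_{d(G-1)}=-d/D$ for $d\le D$. On each side of zero, at least $cD/2$ of these indices have $b_j=1$ and $|h_j|\in[c/2,1]$.

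If $|\widehat\theta_M-\theta|>t\widehat\sigma_M$, then $|z|\ge t-1$. On the side opposite in sign to $z$, those indices satisfy
$$w_j/w_0=\exp\{|h_j|(|z|-|h_j|/2)\}\ge e^{ct/4}=(t/\alpha)^2 .$$
The right side of (3) at $j=0$ is thus at least $w_0\,t\log(t/\alpha)/(2\alpha)\ge w_0$. Every such $\theta$ is rejected. ∎

**Proof of Proposition 3.** (a) We may assume $m\ge3/\alpha$, since otherwise the claim is empty. Conditions (2) and (3) are unchanged when all weights are rescaled. Normalize so that the weights over one period sum to one. Let $p_j$ be the two-sided tail probability of $h_j$ under these weights, so that $p_0=p_{\mathcal T}(z)$. Periodicity gives $|N_j-p_jS_j|\le2$.

I first show that (3) with $w_j>0$ implies $p_j\le\alpha/2$. The $2D$ indices in (3) are distinct modulo $G$, so $w_j\le\alpha/(8D)$. Before normalization, (3) also gives $\varphi(z+h_j)\le\varphi(0)/4$, and hence $|z+h_j|\ge1$. The outer tail at $h_j$ therefore has mass at most $w_j\sum_{d\ge0}e^{-d/D}\le2Dw_j$. Thus $p_j\le\alpha/2$.

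Put $a=\alpha-1/m\ge\alpha/2$ and $V_j=\alpha S_j-\sum_{i\ge j}w_iR_i$. Let $j$ be the smallest positive index with $w_jR_j>0$ and $p_j>a$. That rejection must come from (2), so
$$V_j\ge N_j/m\ge(aS_j-2)/m.$$
If there is no such index, take $j=\ell+1$, where the same bound is trivial.

Among the indices $1,\dots,j-1$, only those with $p_i\le a$ contribute rejected weight. They carry weight at most $a$ per period. Therefore
$$V_1\ge V_j+(\alpha-a)(S_1-S_j)-1\ge aS_1/m-2 .$$
At index $0$, the left side of (2) minus its right side is
$$\alpha(S_1-S_{DG})+w_0+N_0/m-V_1\le D+4-(a-p_0)S_0/m .$$
Since $S_0\ge m^4$ and $a-p_0\ge2/m$, this is negative. So $R_0=1$.

(b) By Lemma 2 with $t=0$, the likelihood ratio of the law of $W^j$ to that of $W$ has bounded second moment. Events of vanishing probability for $W$ therefore have vanishing probability for $W^j$. Apply this to $\{\widehat M\ne M\}$ for the finitely many pairs $(I,j)$.

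(c) By the same argument, the expansion of $Y$ also holds at $W^j$. By Lemma 2, the sum $n^{-1/2}\sum_i\{\xi_i(W_i^j)-\xi_i(W_i)\}$ has mean $h_jc_n+o(1)$.

Given $W_i$, coordinate $i$ is replaced with probability at most $2\tau$. On that event $W_i^j$ has sub-probability density at most $2B\tau$ with respect to $P_i$. The variance of the sum is thus $O(B\tau)=o(1)$, and so
$$Y(W^j)=Y(W)+h_jc_n+o_p(1).$$
The Gaussian limit ensures that each coordinate of $Y(W)+h_jc_n$ avoids any shrinking neighborhood of zero with probability tending to one, whatever $\mu_n$ is. This proves (c).

To deduce (4), note that the grid covers $[-\sqrt m,\sqrt m]$ with probability at least $1-3/\sqrt m$. On such grids, $p_{\mathcal T}$ at $z=\pm(z_{\alpha/2}+\gamma/2)$ converges uniformly, as $m\to\infty$, to a limit below $\alpha$. The monotone likelihood ratio of the normal family extends the bound to larger $|z|$. Parts (a) and (b) then give (4). ∎

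**Proof of Proposition 4.** *(a) implies (b).* Choose a pilot size $n_0\to\infty$ with $n_0=o(n)$ and $\rho_n(\lfloor n_0\min\Theta/2\rfloor)\to0$. The pilot gives uniformly consistent estimates $\widetilde\theta$ and $\widetilde q$. Project $\widetilde\theta$ onto $[\min\Theta,\max\Theta]$, and project $\widetilde q$ in $L^2(\nu_n)$ onto the densities with values in $[1/c,c]$.

Let $Q$ be the corresponding law of one observation, and let $\psi=A/\{\widetilde\theta(1-\widetilde\theta)\}^{1/2}$. Then $B$ is bounded, $\chi\to0$ in probability and the errors in Assumption 1 vanish. Regard $E_n$ and its complement as two models with the same target. For a large fixed $m$, Proposition 1 gives (5), and (4) gives (6).

*(b) implies (a).* Notation in this part is local. Suppose (a) fails. Along a subsequence, $\rho_n(\lfloor\eta n\rfloor)\ge2c_0>0$ for some $\eta\in(0,1)$. I work along this subsequence and let $E_n$ be the whole sample space elsewhere.

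*Step 1: information about $q$ keeps accumulating.* Estimators based on $t$ draws with values in $[1/c,c]$ form a convex, weakly compact subset of $L^2(\nu_n^{t+1})$. On this set the risk is convex and weakly lower semicontinuous. By the minimax theorem (Sion, 1958), some finitely supported prior $\Pi$ has Bayes risk at least $c_0$ at $t=\lfloor\eta n\rfloor$, and hence at every smaller $t$.

Draw $q\sim\Pi$ and then $V_1,V_2,\dots$ from $q$. Let $\bar q_t$ be the posterior mean after $t$ draws, and put
$$\iota_t=\sum_{i<t}\log\{q(V_{i+1})/\bar q_i(V_{i+1})\}.$$
This is the log likelihood ratio of $q$ against the $\Pi$-mixture. Its increments are bounded by $\kappa=2\log c$. Given $q$ and the past, their means are
$$\mathrm{KL}(q\|\bar q_i)\ge\|q-\bar q_i\|^2/(4c)\ge0.$$
For $i\le\eta n$, their unconditional means are thus at least $c_1=c_0/(4c)$. Changing one $V_i$ changes $\iota_t$ by at most $2\kappa$, so $\mathrm{Var}(\iota_t\mid q)=O(t)$ by the Efron–Stein inequality.

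Set $\theta_0=\eta/2$, $\sigma^2=\theta_0(1-\theta_0)$ and $t(z)=\lfloor\theta_0n+z\sigma\sqrt n\rfloor$. Let $\mu_q=\mathbb E[\iota_{t(0)}\mid q]\ge0$ and $X(z)=(\iota_{t(z)}-\mu_q)/\sqrt n$. The facts above imply:

- $X(0)=O_p(1)$, and $|X(z')-X(z)|\le\kappa\sigma|z'-z|+o(1)$.
- For $z'>z$, $X(z')-X(z)\ge-o_p(1)$, because the martingale part of $\iota_{t(z')}-\iota_{t(z)}$ is $O_p(n^{1/4})$.
- For $z>0$, $X(z)-X(0)\ge c_1\sigma z/2-o(1)$ with probability at least $c_2=c_1/(2\kappa)$. This is because the average increment is at most $\kappa$ and has mean at least $c_1$.

Choose $x_0\ge1$ with $\mathbb P(|X(0)|>x_0)\le c_2/2$. Let $\zeta$ be independent and uniform on $[x_0,x_0+1]$. By the first property, along a further subsequence, $\mathbb P(X(z)\le\zeta)$ converges locally uniformly to a continuous function $s(z)$. By the second, $s$ is nonincreasing. By the second and third, $s(0)-s(z)\ge c_2/2$ once $c_1\sigma z/2>2x_0+1$. So $s$ is not constant.

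*Step 2: such a selection probability biases the naive interval.* For standard normal $Z$, define
$$\Gamma(h)=\mathbb E\big[s(Z+h)(\mathbf 1\{|Z|>z_{\alpha/2}\}-\alpha)\big],\qquad\Psi(x)=\mathbb E\big[\mathbf 1\{Z<x\}(\mathbf 1\{|Z|>z_{\alpha/2}\}-\alpha)\big].$$
Then $\Gamma(h)=\int\Psi(x-h)\,d(-s)(x)$. The function $\Psi$ is odd, is not identically zero and has Gaussian tails. Hence $\int\Gamma=0$.

The Fourier transform of $\Psi$ is entire and not identically zero, and that of the finite positive measure $d(-s)$ is nonzero near the origin. So $\Gamma$ is not identically zero. As $\Gamma$ is continuous, $\Gamma(h)>0$ for some $h$. Fix this $h$, and choose $\gamma>0$ so small that
$$\Gamma^*=\mathbb E\big[s(Z+h)(\mathbf 1\{|Z|>z_{\alpha/2}+\gamma\}-\alpha)\big]>3\gamma .$$

Let $\Theta=[\theta_0/2,3\theta_0/2]$ and $\theta_n=\theta_0+h\sigma/\sqrt n$. Write $\mathbb P_q$ for the law of the sample under $(\theta_n,q)$, and $\mathbb P_\Pi$ for its $\Pi$-mixture. With $N=\sum_iA_i$, the likelihood ratio is $\Lambda_q=d\mathbb P_q/d\mathbb P_\Pi=e^{\iota_N}$. Define
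$$K=\exp(\mu_q+\sqrt n\,\zeta)\ge e^{\sqrt n},\qquad Y=\Lambda_q/K,\qquad\Xi=\mathbf 1\{|\widehat\theta-\theta_n|>(z_{\alpha/2}+\gamma)\widehat\sigma\}-\alpha .$$
Let $\mathbb E^*$ denote expectation over $q\sim\Pi$, $\zeta$ and a sample from $\mathbb P_q$. Because of $\zeta$, the variable $\log Y$ has density at most $n^{-1/2}$, so $|\log Y|\to\infty$ in probability. Since $N$ is independent of $(q,\zeta,V_1,V_2,\dots)$, the binomial central limit theorem gives
$$\mathbb E^*[\mathbf 1\{Y\le1\}\,\Xi]\to\Gamma^*. \tag{9}$$

*Step 3: the rule.* Draw a Poisson process of pairs $(q,\zeta)$ with the finite intensity $K\,\Pi(dq)\,d\zeta$. With sums running over its points, define
$$\bar\Lambda=\sum\Lambda_q/K,\qquad\Omega=\sum1/K,\qquad E_n=\{\bar\Lambda\le2\}.$$
Then $\mathbb E\Omega=1$ and $\mathrm{Var}\,\Omega\le e^{-\sqrt n}$.

Suppose the sample is drawn from $\mathbb P_\Pi$, independently of the process, and fix $a>1$. Given the sample, the sum of those terms of $\bar\Lambda$ that are at most $1/a$ has mean at most $\int\Lambda_q\,\Pi(dq)=1$ and variance at most $1/a$. The expected number of larger terms is $\mathbb E^*[Y^{-1}\mathbf 1\{Y>1/a\}]$, which tends to zero. Applying Chebyshev's inequality and letting $a\to\infty$ shows that
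$$\bar\Lambda\le3/2\quad\text{with probability tending to one.} \tag{10}$$

Let $\Delta=\sum K^{-1}\mathbb E_q[\mathbf 1_{E_n}\Xi]$. The Mecke formula (Last and Penrose, 2017, Theorem 4.1) states that a Poisson process $\mathcal N$ with intensity $\upsilon$ satisfies
$$\mathbb E\sum_{x\in\mathcal N}f(x,\mathcal N)=\int\mathbb Ef(x,\mathcal N\cup\{x\})\,\upsilon(dx).$$
It gives $\mathbb E\Delta=\mathbb E^*[\mathbf 1\{Y+\bar\Lambda\le2\}\,\Xi]$, where $\bar\Lambda$ now comes from an independent copy of the process.

Under $\mathbb E^*$ the sample has marginal law $\mathbb P_\Pi$, so (10) applies. Also, $Y\notin[1/2,2]$ with probability tending to one. Together with (9), this gives $\mathbb E\Delta\to\Gamma^*$. Since $|\Delta|\le\Omega$ and $\Omega$ is bounded in $L^2$, we can fix realizations of the process for which
$$\mathbb P_\Pi(E_n)\to1,\qquad\Omega\to1,\qquad\liminf\Delta\ge\Gamma^* .$$
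The events $E_n$ are now deterministic selection rules.

*Step 4: the contradiction.* Suppose $CS_n$ satisfies (5) and (6) for these $\Theta$, $E_n$ and $\gamma$. Let $F_n$ be the event in (6). Since $\mathbb P_\Pi(E_n)\to1$, there are sets of $q$ with $\Pi$-probability tending to one on which $\mathbb P_q(E_n)\to1$ uniformly. Applying (6) to the worst $q$ in each set gives $\limsup\mathbb P_\Pi(F_n)\le\gamma$. Because $\bar\Lambda\le2$ on $E_n$,
$$\sum K^{-1}\mathbb P_q(E_n\cap F_n)=\mathbb E_\Pi[\bar\Lambda\,\mathbf 1_{E_n\cap F_n}]\le2\gamma+o(1).$$
Outside $F_n$, the inequality $|\widehat\theta-\theta_n|>(z_{\alpha/2}+\gamma)\widehat\sigma$ implies $\theta_n\notin CS_n$. Hence
$$\sum K^{-1}\{\mathbb P_q(E_n,\ \theta_n\notin CS_n)-\alpha\mathbb P_q(E_n)\}\ge\Delta-2\gamma-o(1).$$
By (5), applied to the worst $q$ in the sum, the left side is at most $(\gamma+o(1))\Omega$. Thus $\Gamma^*\le3\gamma$, which contradicts the choice of $\gamma$. ∎
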